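\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\begin{center}
{\bf\Large Kac-Moody Gauge Fields with Eight Supercharges}

\vspace{0.6cm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{0.6cm}

\begin{abstract}
A Kac-Moody gauge field in $d$ dimensions consists of a Yang-Mills field on
$M^d\times S^1$ and a propagating $U(1)$ field on $M^d$, coupled by the
central extension. Its known supersymmetric version has $d=3$ and two
supercharges. For every compact group and every nonzero level we construct
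lagrangians with eight off-shell supercharges in $d=3$ and $d=4$, that is,
with a bulk of dimension $3+1$ and $4+1$, and we find the exact domain in
which their kinetic terms are positive. We also show that this is optimal.
In a precisely stated class of two-derivative theories without gravity, there
are at most eight supercharges for $d=3,4$, and there are none for $d\ge5$.
\end{abstract}

\newpage

\section{Introduction}

Gauge theories based on a Kac-Moody group were introduced by Baaquie
\cite{b91}, and the $\hat U(1)$ theory was studied at one loop in \cite{bp}.
They contain a bulk gauge field $A_\mu$ on $M^d\times S^1$ and a boundary
field $B_i$ on Minkowski space $M^d$. The boundary field gauges the center,
has its own Maxwell term, and interacts with the bulk through the level $k$.
A supersymmetric lagrangian was obtained in \cite{b98}. It has $d=3$ and two
supercharges, half of those which its bulk sector has at $k=0$. It was also
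argued there that one cannot go above $d=3$ without adding fields.

More supersymmetry has been reached when $B_i$ does not propagate. The
$\cN=2$ models of Tsokur and Zinoviev \cite{tz} use the loop algebra without
its center. Ho, Matsuo and Shiba \cite{hms} obtain sixteen supercharges from
the invariant bilinear form of the affine algebra, but the central fields
decouple and ordinary super Yang-Mills theory on $M^d\times S^1$ remains. The
difficulty is that the central generator is null in every invariant bilinear
form, so that no such form gives $B_i$ a Maxwell term.

In this paper we keep $B_i$ propagating and determine the largest possible
number of real supercharges at $k\neq0$. The answer is
\begin{equation}
\label{main}
n_{\max}(d)=\begin{cases}8,& d=3,\,4,\\ 0,& d\ge5 .\end{cases}
\end{equation}
The lower bound comes from explicit lagrangians, whose prepotential is a
{\it nonlinear} function of the quadratic invariant of the affine algebra.
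They contain scalars which are absent in \cite{b98}, but only those which
complete the vector multiplet. The upper bound holds for the two-derivative
theories specified in Section 6, which may contain additional matter. All
results are classical.

Several ingredients are known. A Higgs field with a fixed component along
the derivation of the loop algebra was used by Garland and Murray \cite{gm}
and in \cite{hms}, and the prepotential formalism is standard
\cite{gsw,dlv}. The coupling of $B_i$ is the circle integral of a
Chern-Simons coupling of a two-form. Such couplings are known for linear
\cite{cfv}, vector-tensor \cite{vt} and six-dimensional tensor multiplets
\cite{bss}, where the two-form propagates in the whole bulk. On zero modes,
the invariant that we use resembles the shifted tensor scalar in the circle
reduction of Bonetti and Grimm \cite{bg}. To our knowledge the lagrangians
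of Section 3 and the bound (\ref{main}) are new.

Section 2 expresses the Kac-Moody field tensor through an invariant scalar.
Section 3 gives the lagrangian in $d=4$, and Section 4 treats a
$3+1$-dimensional bulk. Section 5 draws two consequences, for the regulator
of \cite{b98} and for classical solutions. The upper bound is proved in
Section 6, and Section 7 concludes. Standard material on supersymmetry is
collected in the Appendix.

\section{Kac-Moody Gauge Fields; Invariant Scalar}

Let $G$ be a nontrivial compact connected Lie group, with Lie algebra $\fg$
and a positive invariant inner product $(\,,)$. For smooth loops $u,v$ in
$\fg$ of period $R$ put
\begin{equation}
\ip uv=\int_0^R d\sigma\,(u,v),\qquad u'=\partial u/\partial\sigma .
\end{equation}
Generators are antihermitian and the metric is mostly plus. The indices
$i,j,l,m$ refer to $M^d$, while $\mu,\nu$ also include $\sigma$. Throughout
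$k\ne0$.

Adjoin to the loops a central element $c$ and a derivation $\ell$. For
$\xi_a=r_a\ell+u_a+w_ac$ the bracket is
\begin{equation}
\label{bracket}
[\xi_1,\xi_2]=r_1u_2'-r_2u_1'+[u_1,u_2]_\fg+k\ip{u_1'}{u_2}\,c ,
\end{equation}
where $[\,,]_\fg$ is the pointwise bracket. Call this algebra $\tilde\fg$.
The Kac-Moody gauge algebra $\hat\fg$ is the ideal $r=0$, and $\hat G$ is the
corresponding central extension of the group of all smooth loops. Define
\begin{equation}
\beta(\xi_1,\xi_2)=k\ip{u_1}{u_2}+r_1w_2+r_2w_1 .
\end{equation}
This form is invariant, because
\begin{equation}
\beta([\xi_1,\xi_2],\xi_3)=k\ip{[u_1,u_2]_\fg}{u_3}
+k\big(r_1\ip{u_2'}{u_3}+\text{cyclic}\big)
\end{equation}
is totally antisymmetric. A finite loop $\Phi$, with $j=\Phi^{-1}\Phi'$,
acts by \cite{ps}
\begin{equation}
\label{Ad}
{\rm Ad}_\Phi\,\xi=r\ell+\Phi(u-rj)\Phi^{-1}
+\Big(w+k\ip ju-\frac{kr}2\ip jj\Big)c ,
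\end{equation}
which also preserves $\beta$.

The gauge field and its field tensor take values in $\hat\fg$:
\begin{align}
\cA_i&=A_i(x,\sigma)+B_i(x)\,c ,\\
\cF_{ij}&=\partial_i\cA_j-\partial_j\cA_i+[\cA_i,\cA_j]
=F_{ij}+\big(f_{ij}+k\ip{A_i'}{A_j}\big)c ,
\end{align}
with $f_{ij}=\partial_iB_j-\partial_jB_i$. As in \cite{bp}, $A_\sigma$ is an
unconstrained field. The local bosonic lagrangian of \cite{b91,b98} is
\begin{align}
\label{LKM}
\cL_{KM}&=-\frac1{4e^2}\Gamma_{ij}\Gamma^{ij}
-\frac1{4g^2}\ip{F_{\mu\nu}}{F^{\mu\nu}},\\
\Gamma_{ij}&=f_{ij}+k\ip{A_i'}{A_j}+k\ip{A_\sigma}{F_{ij}} .
\end{align}

Fix a maximal torus $T\subset G$ with Lie algebra $\ft$, and a nonzero
$\lambda\in\ft$ with $e^{R\lambda}=1$. The bracket of
$u_1=\lambda\cos(2\pi\sigma/R)$ and $u_2=\lambda\sin(2\pi\sigma/R)$ is a
nonzero multiple of $c$. Any invariant bilinear form $b$ on $\hat\fg$ obeys
$b([u_1,u_2],c)=b(u_1,[u_2,c])=0$, and hence
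\begin{equation}
\label{null}
b(c,c)=0 .
\end{equation}
The kinetic form of a theory in which $B_i$ propagates must therefore depend
on the scalars, as it does in (\ref{LKM}).

To describe this dependence, introduce two real adjoint scalars
\begin{equation}
\label{X}
X_1=\ell+A_\sigma+z_1c,\qquad X_2=\varphi+z_2c,\qquad X=X_1+iX_2 .
\end{equation}
Here $\varphi(x,\sigma)$ is a bulk field and $z_1(x),z_2(x)$ are boundary
fields. By (\ref{Ad}) the coefficient of $\ell$ is gauge invariant and
$A_\sigma$ transforms as a connection. We trade $z_1,z_2$ for the invariants
\begin{equation}
s=\tfrac12\beta(X_1,X_1)=z_1+\tfrac k2\ip{A_\sigma}{A_\sigma},\qquad
t=\beta(X_1,X_2)=z_2+k\ip{A_\sigma}\varphi ,
\end{equation}
and define the holomorphic invariant
\begin{equation}
\label{S}
S=\tfrac12\beta(X,X)=s-\tfrac k2\ip\varphi\varphi+it .
\end{equation}
The derivative of $S$ along a real vector $\xi=u+wc\in\hat\fg$ is
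$\beta(X,\xi)=p(\xi)+iq(\xi)$, where
\begin{equation}
\label{pq}
p(\xi)=w+k\ip{A_\sigma}u,\qquad q(\xi)=k\ip\varphi u .
\end{equation}
In particular
\begin{equation}
\label{key}
\Gamma_{ij}=p(\cF_{ij}) .
\end{equation}
Thus at $\varphi=0$ the term $\Gamma_{ij}^2$ is the square of the first
derivative of $S$ along $\cF_{ij}$, and the bulk term is proportional to the
second derivative. Both occur in the Hessian of a function of $S$. Since
eight supercharges require the kinetic form to be a Hessian, this is the
structure we need.

\section{Lagrangian with Eight Supercharges}

Let $d=4$. The off-shell $\cN=2$ vector multiplet consists of $\cA_i$, a
complex scalar $X$, a doublet of gauginos $\Psi^A$ and a triplet of auxiliary
fields $Y^{AB}$. Its transformations (\ref{susy}) are defined, and close, for
any Lie algebra. We take the algebra to be $\tilde\fg$.

No bracket (\ref{bracket}) has a component along $\ell$. The
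$\ell$-components of the fields hence form an abelian multiplet which
transforms into itself. We impose
\begin{equation}
\label{freeze}
X|_\ell=1,\qquad \cA_i|_\ell=\Psi^A|_\ell=Y^{AB}|_\ell=0 .
\end{equation}
The $\ell$-component of every right-hand side in (\ref{susy}) then vanishes,
so (\ref{freeze}) preserves all eight supersymmetries off shell. It also
preserves gauge invariance under $\hat G$, and it puts $X$ in the form
(\ref{X}). The commutator of two supersymmetries contains the adjoint action
of $X_1$, which is now the covariant translation along $\sigma$.

Let ${\bf X}$ be the covariantly chiral superfield which starts with $X$.
Choose a holomorphic function $h$ whose derivatives satisfy
\begin{equation}
\label{norm}
k\,h_S(0)=\frac1{g^2},\qquad h_{SS}(0)=\frac1{e^2},
\end{equation}
and define
\begin{equation}
\label{action}
\cL=\re\int d^4\theta\;P({\bf X}),\qquad
P(X)=h\big(\tfrac12\beta(X,X)\big) .
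\end{equation}
Since $\beta$ is invariant under all of $\tilde\fg$, we have
\begin{equation}
\bar D\,\beta({\bf X},{\bf X})=2\beta({\bf X},\bar\nabla{\bf X})=0 .
\end{equation}
Hence $P({\bf X})$ is a gauge invariant chiral superfield, and its top
component varies into a total derivative. {\it The action defined by
(\ref{action}) is therefore invariant under Kac-Moody gauge transformations
and under eight off-shell supersymmetries.} Note that no trace over a
representation is taken, so there is nothing to regularize.

We now find the components. Write $P_1,P_2$ for the first and second
derivatives of $P$ at $X$, and $P_2=N+i\Theta$ on real vectors. For
$\xi=u+wc$ equations (\ref{S}) and (\ref{pq}) give
\begin{equation}
\label{hess}
P_2(\xi,\xi)=k\,h_S\ip uu+h_{SS}\,(p+iq)^2 .
\end{equation}
As recalled in Appendix A, the bosonic part of (\ref{action}) at $Y^{AB}=0$
is
\begin{align}
\label{bos}
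\cL_B={}&-\tfrac14N(\cF_{ij},\cF^{ij})
-\tfrac12\sum_{a=1,2}N(\cD_iX_a,\cD^iX_a)\nonumber\\
&-\tfrac12N([X_1,X_2],[X_1,X_2])
-\tfrac18\epsilon^{ijlm}\Theta(\cF_{ij},\cF_{lm}),
\end{align}
where $\cD_i=\partial_i+[\cA_i,\cdot\,]$. The same form $N$ governs the
kinetic term of the gauginos. The vectors in (\ref{bos}) have the following
components:
\begin{equation}
\label{table}
\begin{array}{c|c|c|c}
\xi&u&p&q\\ \hline
\cF_{ij}&F_{ij}&\Gamma_{ij}&k\ip\varphi{F_{ij}}\\
\cD_iX_1&F_{i\sigma}&\partial_is&k\ip\varphi{F_{i\sigma}}\\
\cD_iX_2&D_i\varphi&\partial_it-k\ip\varphi{F_{i\sigma}}
 &k\ip\varphi{D_i\varphi}\\
{}[X_1,X_2]&D_\sigma\varphi&0&0
\end{array}
\end{equation}
The column $u$ follows from (\ref{bracket}). The first three entries of $p$
follow from (\ref{key}) and from differentiating $s$ and $t$. The two zeros
follow from $\beta(X_a,[X_1,X_2])=0$.

The simplest choice is
\begin{equation}
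\label{quad}
h(S)=\frac S{kg^2}+\frac{S^2}{2e^2},
\end{equation}
for which the off-shell lagrangian is polynomial. Substituting
(\ref{hess}) and (\ref{table}) in (\ref{bos}) we obtain
\begin{align}
\label{explicit}
\cL_B={}&-\Big(\frac1{g^2}+\frac{k\re S}{e^2}\Big)
\Big\{\tfrac14\ip{F_{\mu\nu}}{F^{\mu\nu}}
+\tfrac12\ip{D_\mu\varphi}{D^\mu\varphi}\Big\}\nonumber\\
&-\frac1{e^2}\Big\{\tfrac14\Gamma_{ij}^2+\tfrac12(\partial_is)^2
+\tfrac12\big(\partial_it-k\ip\varphi{F_{i\sigma}}\big)^2\Big\}\nonumber\\
&+\frac{k^2}{e^2}\Big\{\tfrac14\ip\varphi{F_{\mu\nu}}^2
+\tfrac12\ip\varphi{D_i\varphi}^2\Big\}\nonumber\\
&-\frac k{8e^2}\,\epsilon^{ijlm}
\Big\{t\ip{F_{ij}}{F_{lm}}+2\Gamma_{ij}\ip\varphi{F_{lm}}\Big\} .
\end{align}
At $s=t=\varphi=0$ this is exactly $\cL_{KM}$, with independent $e$, $g$ and
$k$. The same holds for every $h$ obeying (\ref{norm}). The new scalars are
dynamical: $s$ shifts the bulk coupling and $t$ acts as an axion. As $k\to0$
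one recovers five-dimensional super Yang-Mills theory and a free
four-dimensional vector multiplet.

The third line of (\ref{explicit}) has the opposite sign to the first two, so
positivity has to be checked. For general $h$ write $h_{SS}=a+ib$. Since
$N(c,c)=a$ we need $a>0$. Completing the square in (\ref{hess}) gives
\begin{equation}
N(\xi,\xi)=k\re h_S\,\ip uu-\frac{a^2+b^2}a\,q^2
+a\Big(p-\frac ba\,q\Big)^2 .
\end{equation}
At fixed $u$ the number $p$ is arbitrary. Moreover
$q^2\le k^2\ip\varphi\varphi\ip uu$, with equality for $u=\varphi$. Hence
{\it $N$ is positive definite if and only if}
\begin{equation}
\label{pos}
\re h_{SS}>0,\qquad
k\re h_S>k^2\,\frac{|h_{SS}|^2}{\re h_{SS}}\,\ip\varphi\varphi .
\end{equation}
For the choice (\ref{quad}) this reads
\begin{equation}
\frac{e^2}{g^2}+ks>\frac32\,k^2\ip\varphi\varphi .
\end{equation}
The domain (\ref{pos}) is open and gauge invariant, and it contains the locus
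$s=t=\varphi=0$ for every $A_\sigma$. Inside it there are no ghosts, and the
bosonic energy density is a sum of nonnegative terms $\frac12N(\xi,\xi)$.

No other prepotential can remove the restriction to a domain. Suppose an
invariant holomorphic $P$ gave $N>0$ for all $X$. On each complex line
$N(\xi,\xi)$ would be a positive harmonic function, and so a constant. Then
$N$ would be an invariant bilinear form, contradicting (\ref{null}).

\section{Theories in 3+1 Dimensions}

Take all fields of Section 3 to be independent of $x^3$. This gives a $d=3$
Kac-Moody gauge theory with eight supercharges and the same domain
(\ref{pos}). Its bulk fields form the four-dimensional $\cN=2$ vector
multiplet on $M^3\times S^1$, with scalars $\varphi$ and $A_3$. Its boundary
fields form a three-dimensional $\cN=4$ vector multiplet, with scalars $s$,
$t$ and $t_3=B_3+k\ip{A_\sigma}{A_3}$. The bosonic lagrangian is
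(\ref{explicit}) with
\begin{equation}
F_{\mu3}=D_\mu A_3,\qquad
\Gamma_{i3}=\partial_it_3-k\ip{A_3}{F_{i\sigma}} .
\end{equation}

One can also keep precisely the bulk fields of \cite{b98} and preserve all
four of their supercharges. Start from the $d=3$, $\cN=2$ vector multiplet
$(\cA_i,X_1,\Psi,D)$ of $\tilde\fg$, and fix its $\ell$-components as in
(\ref{freeze}). Let ${\bf X}_1$ be the real adjoint superfield which starts
with $X_1$. Then $h(\frac12\beta({\bf X}_1,{\bf X}_1))$ is a real gauge
invariant superfield for any real $h$, and its integral over the whole of
$\cN=2$ superspace is supersymmetric. This is the Kac-Moody analogue of the
linear multiplet coupling of \cite{cfv}. By Appendix A its bosonic part at
$D=0$ is
\begin{equation}
\label{bos3}
\cL_B=-\tfrac14N(\cF_{ij},\cF^{ij})-\tfrac12N(\cD_iX_1,\cD^iX_1),
\end{equation}
with $N$ given by (\ref{hess}) at $q=0$. Choosing
\begin{equation}
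\label{exp}
h(S)=\frac{e^2}{k^2g^4}\exp\Big(\frac{kg^2S}{e^2}\Big)
\end{equation}
we find
\begin{equation}
\cL_B=\exp\Big(\frac{kg^2s}{e^2}\Big)
\Big\{\cL_{KM}-\frac1{2e^2}(\partial_is)^2\Big\} .
\end{equation}
The energy is now nonnegative for all values of the fields. Thus adding one
real scalar multiplet on the boundary is enough to double the supersymmetry
of \cite{b98}.

\section{Regulator; Classical Solutions}

In \cite{b98} the regularized trace produces a bulk kinetic term with an
undetermined kernel $H_{\sigma-\sigma'}$. At $A_\sigma=0$ it weights the
$n$-th Fourier mode of $F_{ij}$ by $H_n$. A prepotential leaves no such
freedom in the nonzero modes.

Let $P$ be any $\hat\fg$-invariant holomorphic function near $X=\ell$, not
necessarily a function of $S$. Invariance and its derivative give
\begin{equation}
\label{ward}
P_1([X,\eta])=0,\qquad P_2(\xi,[X,\eta])+P_1([\xi,\eta])=0 .
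\end{equation}
Put $X=\ell$. The first identity says that $P_1$ vanishes on loops of zero
mean. The second, for constant $\xi$ and $\eta$, says that $P_1$ vanishes on
constant loops in $[\fg,\fg]$. Therefore $P_1([u,v]_\fg)=0$ for all loops
$u,v$, and the second identity becomes
\begin{equation}
P_2(u,v')=-k\ip{u'}v\,P_1(c)=kP_1(c)\ip u{v'} .
\end{equation}
Every loop of zero mean has the form $v'$. Hence {\it $H_n$ is independent of
$n$ for $n\ne0$}. In particular the kernel $H_n=1+a|n|$ with $a\neq0$, used
in \cite{bp,b98}, does not come from any such prepotential.

Next consider static solutions in $d=4$, with $h$ real on the real axis.
Under $X_2\to-X_2$ the form $N$ is even and $\Theta$ is odd, and the
$\Theta$-term contains an electric field. It is therefore consistent to set
$\cA_0=X_2=0$. Let $a,b,n$ be spatial indices and
$\cB_a=\frac12\epsilon_{abn}\cF_{bn}$. By the Bianchi identity the energy
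density is
\begin{equation}
\tfrac12N(\cB_a-\cD_aX_1,\cB_a-\cD_aX_1)+\partial_a\big(P_1(\cB_a)\big) .
\end{equation}
So the Kac-Moody monopole equation $\cB_a=\cD_aX_1$ of \cite{gm} implies the
field equations of (\ref{action}). By (\ref{table}) it is equivalent to
\begin{equation}
\label{bps}
\tfrac12\epsilon_{abn}F_{bn}=F_{a\sigma},\qquad
\tfrac12\epsilon_{abn}\Gamma_{bn}=\partial_as .
\end{equation}
The first equation defines a periodic instanton on $\mathbb R^3\times S^1$.
Given one, the Bianchi identity shows that
$\frac12\epsilon_{abn}\Gamma_{bn}=\beta(X_1,\cB_a)$ has divergence
$k\ip{F_{a\sigma}}{F_{a\sigma}}$, whatever $B_a$ is. Choose $s$ to solve
\begin{equation}
\partial_a\partial_as=k\ip{F_{a\sigma}}{F_{a\sigma}} .
\end{equation}
The second equation in (\ref{bps}) then equates the curl of $B_a$ to a
divergence-free field on $\mathbb R^3$, and can be solved. Every smooth
periodic instanton thus extends to an exact solution at $k\ne0$. For the
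choice (\ref{exp}) the solution lies everywhere in the domain (\ref{pos}).

\section{Upper Bound on Supersymmetry}

We now prove the upper bound in (\ref{main}), without assuming a prepotential
or an off-shell formulation. Let
\begin{equation}
\Phi(\sigma)=e^{-\sigma\lambda},
\end{equation}
and let $\mathbb T$ be the abelian group generated by the constant loops in
$T$, the center $U(1)$ and the rotations of $S^1$. Assign weight $0$ to
bosons, $\frac12$ to fermions and $1$ to $\partial_i$. We consider Poincar\'e
invariant theories on $M^d$, $d\ge3$, with the following properties.

\begin{enumerate}
\item[(a)] After auxiliary fields are eliminated, the fields are $\cA_i$ and
finitely many other bulk and boundary fields. From the point of view of $M^d$
these are scalars, spin-$\frac12$ fermions, or gauge fields of a group
commuting with $\hat G$. The lagrangian has weight at most $2$. It need not
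be local in $\sigma$.

\item[(b)] The action is invariant under $\hat G$ gauge transformations and
rotations of $S^1$. The supersymmetries commute with these and raise the
weight by at most $\frac12$. They close on translations in the standard way,
up to gauge transformations, internal symmetries and field equations.

\item[(c)] There is a $\mathbb T$-invariant value $y_0$ of the scalars which
is joined to $\Phi y_0$ by a path of $\mathbb T$-invariant values. Near this
path the lagrangian is smooth, and the kinetic terms of the
$\mathbb T$-invariant scalars and vectors, including $B_i$, are positive
definite.
\end{enumerate}

Condition (c) says that $B_i$ propagates and that the holonomy of $A_\sigma$
can be taken around a cycle of $T$ without meeting a ghost or a singularity.
It holds for $\cL_{KM}$ and for the theories of Sections 3 and 4, on the path
$A_\sigma=\tau\lambda$, $0\le\tau\le1$, with $s$ and the other scalars zero.

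\subsection*{Reduction to zero modes}

Keep only the $\mathbb T$-invariant fields. These are finitely many fields on
$M^d$, and by (b) they transform into each other under every supersymmetry.
Conjugation by $\Phi$ maps $\mathbb T$ to itself, so $\Phi$ is a symmetry of
this sector.

Next keep only the terms of weight $2$ in the lagrangian and the terms of
highest weight in the transformations. The conditions of invariance and
closure hold separately at highest weight. We hence obtain a theory with the
same number of supercharges, which has abelian vectors, neutral matter and no
potential.

Its vectors take values in a finite-dimensional space
$V=\ft\oplus\mathbb Rc\oplus V'$, where $V'$ accounts for any other gauge
fields. Define $\nu_1,\nu_2\in V^*$ by
\begin{equation}
\nu_1(u+wc+v)=w,\qquad \nu_2(u+wc+v)=k\ip\lambda u .
\end{equation}
Note that $\kappa\equiv\nu_2(\lambda)\ne0$. By (\ref{Ad}), $\Phi$ acts on $V$
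as the shear
\begin{equation}
U\xi=\xi-\nu_2(\xi)\,c .
\end{equation}
The kinetic form $N_y$ of the vectors, at the value $y$ of the scalars,
therefore obeys
\begin{equation}
\label{equiv}
N_{\Phi y}(U\xi,U\eta)=N_y(\xi,\eta) .
\end{equation}
The images of the path in (c) under all powers of $\Phi$ form a connected
curve, and we work in a connected neighbourhood of it. Dimensional reduction
preserves (\ref{equiv}), positivity and the number of supercharges.

\subsection*{More than eight supercharges}

Suppose there are more than eight supercharges, and reduce to $d=3$. The most
general bosonic lagrangian of weight $2$ is locally
\begin{equation}
-\tfrac12{\sf g}_{IJ}\,\partial_iy^I\partial^iy^J
-\tfrac14N_{ab}F^a_{ij}F^{b\,ij}
+\tfrac12\epsilon^{ijl}F^a_{ij}\,\omega_{aI}\,\partial_ly^I ,
\end{equation}
where $a,b$ now label a basis of $V$. Treat $F^a$ as independent and add
$\frac12\epsilon^{ijl}F^a_{ij}\partial_l\vartheta_a$. The supersymmetry
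variation of the action is then proportional to $dF^a$, and is cancelled by a
variation of $\vartheta_a$. Eliminating $F^a$ gives, as usual \cite{hklr}, a
supersymmetric sigma model with the positive metric
\begin{equation}
{\sf G}={\sf g}_{IJ}\,dy^Idy^J
+(N^{-1})^{ab}(d\vartheta_a+\omega_a)(d\vartheta_b+\omega_b) .
\end{equation}
It has $\cN\ge5$, and so ${\sf G}$ is flat (Appendix B).

Each $\nu\in V^*$ defines a Killing vector
$K_\nu=\nu_a\,\partial/\partial\vartheta_a$, and these commute. Write
$K_1,K_2$ for those defined by $\nu_1,\nu_2$. The symmetry $\Phi$ preserves
the $\omega$-term up to a total derivative, which can locally be absorbed in
$\vartheta$. It therefore lifts to local isometries
$(y,\vartheta)\mapsto(\Phi y,\ \vartheta\circ U^{-1}+f(y))$, under which
\begin{equation}
\label{shear}
K_1\mapsto K_1+K_2,\qquad K_2\mapsto K_2 .
\end{equation}
The norms and inner products used below depend only on $y$, so local lifts
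are sufficient.

On a flat manifold the covariant derivative of a Killing vector is parallel,
so $|\nabla K_\nu|^2$ is constant. Iterating (\ref{shear}) gives
\begin{equation}
|\nabla K_1+n\nabla K_2|^2=|\nabla K_1|^2\qquad\text{for all integers }n ,
\end{equation}
and hence $\nabla K_2=0$. From $[K_1,K_2]=0$ we then get $\nabla_{K_2}K_1=0$.
For any vector $Z$ the Killing equation now gives
\begin{equation}
Z\,{\sf G}(K_1,K_2)={\sf G}(\nabla_ZK_1,K_2)=-{\sf G}(\nabla_{K_2}K_1,Z)=0 .
\end{equation}
Thus ${\sf G}(K_1,K_2)$ is constant. Comparing its values at $y_0$ and
$\Phi y_0$ by means of (\ref{shear}) yields
\begin{equation}
{\sf G}(K_2,K_2)=N^{-1}(\nu_2,\nu_2)=0 .
\end{equation}
This is impossible, since $N>0$ and $\nu_2\ne0$. {\it A theory obeying
(a)--(c) has at most eight supercharges.}

\subsection*{Five or more dimensions}

Suppose that $d\ge5$ and that the theory is supersymmetric, and reduce to
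$d=5$. The minimal number of supercharges there is eight, so by the last
result there are exactly eight. The fields form vector multiplets and
hypermultiplets.

We use the following known property of such abelian two-derivative theories.
The kinetic form of the vectors does not depend on the hypermultiplets
\cite{aps}, and it is locally the Hessian of a polynomial of degree at most
three in the $V$-valued scalar $\chi$ of the vector multiplets
\cite{seiberg}. Thus
\begin{equation}
\label{cubic}
dN(\xi,\eta)=C(d\chi,\xi,\eta),
\end{equation}
with $C$ constant and totally symmetric. The one-form $d\chi$ is globally
defined and transforms as the field tensor does, because the two occur
together in the variation of the gauginos. Hence $\Phi^*d\chi=U\,d\chi$.

Differentiating (\ref{equiv}) now shows that $C$ is invariant under $U$. We
have $U^n\lambda=\lambda-n\kappa c$. The term linear in $n$ in
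$C(U^n\lambda,U^n\lambda,U^n\lambda)=C(\lambda,\lambda,\lambda)$ gives
\begin{equation}
\label{Czero}
C(c,\lambda,\lambda)=0 .
\end{equation}

Put $\rho_n=N_{\Phi^ny_0}(\lambda,\lambda)$, and let $\Delta\in V$ be the
integral of $d\chi$ along the path in (c). Integrate (\ref{cubic}) along the
$n$-th image of this path. Since $U^n\Delta-\Delta$ is a multiple of $c$,
equation (\ref{Czero}) gives
\begin{equation}
\rho_{n+1}-\rho_n=C(U^n\Delta,\lambda,\lambda)=C(\Delta,\lambda,\lambda) .
\end{equation}
So $\rho_n$ is at most linear in $n$. On the other hand (\ref{equiv}) gives
\begin{equation}
\rho_n=N_{y_0}(\lambda+n\kappa c,\lambda+n\kappa c),
\end{equation}
in which the coefficient of $n^2$ is $\kappa^2N_{y_0}(c,c)>0$. This is a
contradiction. {\it For $d\ge5$ no theory obeying (a)--(c) is
supersymmetric.} Together with Sections 3 and 4 this proves (\ref{main}).

\section{Conclusions}

The two terms of the Kac-Moody lagrangian $\cL_{KM}$ combine into the Hessian
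of a function of the quadratic invariant $S$. This raises the number of
supercharges for a $3+1$-dimensional bulk from two to eight, and gives a
supersymmetric theory with a $4+1$-dimensional bulk.

Both limits come from one fact: a loop which winds around the maximal torus
shears the boundary field into the bulk zero modes. This shear is
incompatible with the flat geometry required by more than eight supercharges,
and with the cubic prepotential required in five dimensions. The theory of
\cite{hms} escapes because it has $N(c,c)=0$. Theories with gravity,
two-form gauge fields, higher derivatives or a fixed holonomy are outside
(a)--(c) and are not covered.

We have not studied the quantum theory. In particular we make no claim about
renormalizability, or about what happens at the edge of the domain
(\ref{pos}).

\section*{Appendix}
\appendix

\section{Vector Multiplets}

Put $\cA_5=X_1$ and $\cA_6=X_2$, let $M,K$ run over $0,1,2,3,5,6$, and take
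all fields independent of $x^5,x^6$. In the six-dimensional spinor
conventions of \cite{bss} the transformations are
\begin{align}
\label{susy}
\delta\cA_M&=-\bar\varepsilon\gamma_M\Psi ,\nonumber\\
\delta\Psi^A&=\tfrac18\gamma^{MK}\cF_{MK}\,\varepsilon^A
-\tfrac12Y^{AB}\varepsilon_B ,\\
\delta Y^{AB}&=-\bar\varepsilon^{(A}\gamma^M\cD_M\Psi^{B)} .\nonumber
\end{align}
They close off shell on translations and gauge transformations. Equivalently,
the multiplet is an adjoint superfield ${\bf X}$ in $d=4$, $\cN=2$ superspace
which obeys $\bar\nabla{\bf X}=0$ and a Bianchi identity \cite{gsw}. These
statements use only the bilinearity, antisymmetry and Jacobi identity of the
bracket, and so they hold for $\tilde\fg$.

Formula (\ref{bos}) is the standard bosonic lagrangian for an invariant
prepotential \cite{dlv,fvp}. We recall why it needs neither a finite
dimension nor a compact algebra. By the chain rule, the bosonic part of
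$D^4P({\bf X})$ consists of terms $P_1(\nabla^4{\bf X})$ and
$P_2(\nabla^2{\bf X},\nabla^2{\bf X})$. The components of $\nabla^2{\bf X}$
are the self-dual part $\cF^+$ of the field tensor, $Y^{AB}$ and
$[\bar X,X]$. The bosonic part of $\nabla^4{\bf X}$ is a combination of
$\cD^2\bar X$ and $[\bar X,[\bar X,X]]$. Our $P$ obeys (\ref{ward}) for all
$\eta$ in the complexification of $\tilde\fg$, so
\begin{align}
P_1(\cD^2\bar X)&=\partial_i\big(P_1(\cD^i\bar X)\big)
-P_2(\cD_iX,\cD^i\bar X),\\
P_1([\bar X,[\bar X,X]])&=-P_2([\bar X,X],[\bar X,X]) .
\end{align}
Up to a total derivative the result is hence a combination of
\begin{equation}
P_2(\cF^+,\cF^+),\quad P_2(\cD X,\cD\bar X),\quad
P_2([\bar X,X],[\bar X,X]),\quad P_2(Y,Y),
\end{equation}
with numerical coefficients independent of $P$ and of the algebra. They are
fixed by ordinary $SU(2)$ super Yang-Mills theory with a complex coupling.
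This gives (\ref{bos}), and defines our normalization of $d^4\theta$ and our
orientation. When the fermions vanish and $N$ is nondegenerate, the field
equation of $Y$ is $Y=0$.

The same argument applies to the $d=3$, $\cN=2$ multiplet of Section 4. The
terms which arise are $P_2(\cF,\cF)$, $P_2(\cD X_1,\cD X_1)$, $P_2(D,D)$ and
the total derivative
\begin{equation}
\epsilon^{ijl}P_2(\cD_iX_1,\cF_{jl})
=\partial_i\big(\epsilon^{ijl}P_1(\cF_{jl})\big) .
\end{equation}
Comparison with a quadratic $P$ gives (\ref{bos3}).

\section{Sigma Models in $d=3$}

The target space of a rigid sigma model in $d=3$ with $2\cN$ supercharges has
$\cN-1$ anticommuting, orthogonal, covariantly constant complex structures
\cite{agf,dtn}. It is known that the target is then flat if $\cN\ge5$; see
for example \cite{bcss}. We include the short proof.

Let $J_1,\dots,J_4$ be four of these structures and put $\Pi=J_1J_2J_3J_4$.
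Then $\Pi$ is parallel and orthogonal, $\Pi^2=1$, and $\Pi$ anticommutes with
$J_1$. The tangent bundle splits into parallel orthogonal eigenbundles
$E_\pm$, which $J_1$ exchanges. The curvature ${\cal R}(u,v)$ preserves
$E_\pm$. By the pair symmetry of the Riemann tensor, ${\cal R}(u,v)=0$ for
$u\in E_+$ and $v\in E_-$. For $u,v\in E_\pm$ and $w\in E_\mp$ the first
Bianchi identity gives
\begin{equation}
{\cal R}(u,v)w=-{\cal R}(v,w)u-{\cal R}(w,u)v=0 .
\end{equation}
Since ${\cal R}(u,v)$ commutes with $J_1$, it vanishes on $E_\pm$ as well.
Hence ${\cal R}=0$.

\begin{thebibliography}{99}

\bibitem{b91} B.E. Baaquie, Phys. Lett. {\bf B271} (1991) 343.

\bibitem{bp} B.E. Baaquie and R.R. Parwani, Phys. Rev. {\bf D54} (1996) 5259;
hep-th/9511165.

\bibitem{b98} B.E. Baaquie, ``(Supersymmetric) Kac-Moody Gauge Fields in 3+1
Dimensions''; hep-th/9805203.

\bibitem{tz} V.A. Tsokur and Yu.M. Zinoviev, ``$N=2$ Supergravity Models with
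Gauge Kac-Moody Groups''; hep-th/9607034.

\bibitem{hms} P.-M. Ho, Y. Matsuo and S. Shiba, ``Lorentzian Lie (3-)algebra
and toroidal compactification of M/string theory''; arXiv:0901.2003.

\bibitem{gm} H. Garland and M.K. Murray, Commun. Math. Phys. {\bf 120} (1988)
335.

\bibitem{gsw} R. Grimm, M. Sohnius and J. Wess, Nucl. Phys. {\bf B133} (1978)
275.

\bibitem{dlv} B. de Wit, P.G. Lauwers and A. Van Proeyen, Nucl. Phys.
{\bf B255} (1985) 569.

\bibitem{cfv} S. Cecotti, S. Ferrara and M. Villasante, Int. J. Mod. Phys.
{\bf A2} (1987) 1839.

\bibitem{vt} P. Claus, B. de Wit, M. Faux and P. Termonia, ``Chern-Simons
Couplings and Inequivalent Vector-Tensor Multiplets''; hep-th/9612203.

\bibitem{bss} E. Bergshoeff, E. Sezgin and E. Sokatchev, ``Couplings of
Self-Dual Tensor Multiplet in Six Dimensions''; hep-th/9605087.

\bibitem{bg} F. Bonetti and T.W. Grimm, ``Six-dimensional (1,0) effective
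action of F-theory via M-theory on Calabi-Yau threefolds''; arXiv:1112.1082.

\bibitem{ps} A. Pressley and G. Segal, ``Loop Groups'', Oxford University
Press (1986), Chapter 4.

\bibitem{hklr} N.J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v cek,
Commun. Math. Phys. {\bf 108} (1987) 535.

\bibitem{aps} P.C. Argyres, M.R. Plesser and N. Seiberg, ``The Moduli Space of
Vacua of $N=2$ SUSY QCD and Duality in $N=1$ SUSY QCD''; hep-th/9603042.

\bibitem{seiberg} N. Seiberg, ``Five Dimensional SUSY Field Theories,
Non-trivial Fixed Points and String Dynamics''; hep-th/9608111, Section 2.

\bibitem{fvp} D.Z. Freedman and A. Van Proeyen, ``Supergravity'', Cambridge
University Press (2012), Chapter 20.

\bibitem{agf} L. Alvarez-Gaum\'e and D.Z. Freedman, Commun. Math. Phys.
{\bf 80} (1981) 443.

\bibitem{dtn} B. de Wit, A.K. Tollst\'en and H. Nicolai, ``Locally
supersymmetric $D=3$ non-linear sigma models''; hep-th/9208074.

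\bibitem{bcss} E. Bergshoeff, S. Cecotti, H. Samtleben and E. Sezgin,
``Superconformal Sigma Models in Three Dimensions''; arXiv:1002.4411.

\end{thebibliography}
\end{document}
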